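# The exact robustness of the Erdős–Ko–Rado theorem for permutations

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $G$ be a 2-transitive group of degree $n$, let $\Delta$ be its set of derangements, and put $N=|G|/n$. The *stars* $G_{i\to j}=\{g:g(i)=j\}$ have size $N$. For an inverse-closed $D\subseteq\Delta$, let $\ell(D)$ be its number of *labels* $\{g,g^{-1}\}$, and let $\alpha(D)$ be the independence number of $\mathrm{Cay}(G,\Delta\setminus D)$. A set $A$ is independent in this graph exactly when
$$D(A):=A^{-1}A\cap\Delta\subseteq D.$$
For $|I|=k$, the *$k$-star* $S(I,y)=\bigcup_{i\in I}G_{i\to y}$ has size $kN$, and
$$D(S(I,y))=D_I:=\{g\in\Delta:g(I)\cap I\ne\emptyset\}.$$
Put $L=\ell(\Delta)$ and $\mathbf d_G=\ell(D_{\{1,2\}})$. Gunderson, Meagher, Morris, Pantangi and Shirazi [GMMPS] call $G$ *EKR robust* if $\alpha(D)=N$ whenever $\ell(D)<\mathbf d_G$.

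### Previous results

The equality $\alpha(\emptyset)=N$ is due to Deza–Frankl for $\mathrm{Sym}(n)$ and to Meagher–Spiga–Tiep for all 2-transitive groups. The extremal families were determined by Cameron–Ku and Larose–Malvenuto for $\mathrm{Sym}(n)$, by Ku–Wong for $\mathrm{Alt}(n)$, and by Meagher–Spiga for $\mathrm{PGL}(2,q)$. Ellis, Ellis–Filmus–Friedgut and Plaza proved stability theorems. These do not settle robustness, because $\mathbf d_G$ labels can account for a constant proportion of all pairs in $A$.

[GMMPS] prove that $\mathrm{PGL}(2,q)$ is robust and that $\mathrm{Sym}(5)$ is not. For $\mathrm{Sym}(n)$ with $n$ prime, they show that raising $\alpha$ takes at least $(n-2)!$ labels, which is smaller than $\mathbf d_G$ by a factor of order $n$. They ask whether $\mathrm{Sym}(n)$ and $\mathrm{Alt}(n)$ are robust for large $n$, conjecture a strict form for $\mathrm{PGL}(2,q)$, and propose studying random label deletion. I know of no later solution, although I could not search the literature.

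### New results

The main theorem gives the exact effect of deleting $m$ labels, even when $m$ is a constant proportion of all labels. Define
$$\Phi_G(m)=\max\{\alpha(D):\ell(D)\le m\},\qquad \kappa_G(m)=\max\{k:\ell(D_{[k]})\le m\}.$$

**Theorem 1.** Fix $\varepsilon>0$ and let $n$ be sufficiently large.

(a) If $G=\mathrm{Alt}(n)$ and $0\le m\le(1-\varepsilon)L$, then $\Phi_G(m)=\kappa_G(m)N$.

(b) If $G=\mathrm{Sym}(n)$ and $0\le m\le(\frac12-\varepsilon)L$, then
$$\Phi_G(m)=\max\{\kappa_{\mathrm{Sym}(n)}(m),\ \tfrac12\kappa_{\mathrm{Alt}(n)}(m)\}\,N.$$

The lower bounds come from $k$-stars and their even halves. For $\mathrm{Sym}(n)$ and $(\frac12+\varepsilon)L\le m<L$, the answer is trivially $n!/2$: delete all even derangements.

For fixed $0<\theta<\frac12$, part (b) and Lemma 6 below give
$$\Phi_{\mathrm{Sym}(n)}(\theta L)\sim\frac{n!}{\sqrt n}\max\Big\{\sqrt{-\log(1-\theta)},\ \tfrac12\sqrt{-\log(1-2\theta)}\Big\}.$$
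The extremal family therefore changes at $\theta=1-1/\tau=0.456\ldots$, where $\tau$ is the real root of $\tau^3=\tau^2+\tau+1$.

We also identify the optimal deletions. In Theorems 2, 3 and 5, $G$ is $\mathrm{Sym}(n)$ or $\mathrm{Alt}(n)$.

**Theorem 2.** Fix $c>0$, with $c<\log\tau$ if $G=\mathrm{Sym}(n)$. There is $\gamma>0$ such that the following holds for large $n$ and $2\le k\le\sqrt{cn}$. If $\alpha(D)>(k-1)N$, then either $D\supseteq D_I$ for some $k$-set $I$, or $\ell(D)\ge\ell(D_{[k]})+\gamma k\,\mathbf d_G$.

**Theorem 3.** Fix $\varepsilon>0$, let $n$ be large, and suppose $\ell(D)\le(1+1/e-\varepsilon)\mathbf d_G$. Then $\alpha(D)=2N$ if $D$ contains some $D_{\{i,j\}}$ with $i\neq j$, and $\alpha(D)=N$ otherwise. The constant $1+1/e$ is best possible. In particular, **$\mathrm{Sym}(n)$ and $\mathrm{Alt}(n)$ are EKR robust for all large $n$.**

The conjecture in [GMMPS] says that, for $\mathrm{PGL}(2,q)$, $\alpha(D)>N$ forces $D\supseteq D_{\{i,j\}}$ for some $i\ne j$. It needs a bound on $\ell(D)$. Indeed, for odd $q$, deleting $\Delta\cap\mathrm{PSL}(2,q)$ makes $\mathrm{PSL}(2,q)$ independent and leaves all elements of order $q+1$ undeleted. With the natural bound, the conjecture holds for large $q$.

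**Theorem 4.** There is $\gamma>0$ such that, for large $q$, $G=\mathrm{PGL}(2,q)$ and $\ell(D)\le(1+\gamma)\mathbf d_G$, we have $\alpha(D)>N$ if and only if $D\supseteq D_{\{i,j\}}$ for some $i\ne j$.

Finally, the EKR theorem survives the random deletion of all but polynomially many labels.

**Theorem 5.** Let $g_1,\dots,g_m$ be independent uniform elements of $\Delta$, and let $\Gamma=\mathrm{Cay}(G,\{g_s^{\pm1}\})$. If $m\ge20000\,n^2\log n$, then with probability $1-o(1)$ the maximum independent sets of $\Gamma$ are exactly the stars. If $m\le(1-\varepsilon)n\log n$ with $\varepsilon>0$ fixed, then with probability $1-o(1)$ there is an independent set of size $2N$.

The key step is Proposition 8: if $D(A)$ is small, then $A$ is concentrated in stars with one common target $y$. The separation of heavy and light coefficients in its proof follows the work of Eberhard and of Keevash–Lifshitz–Minzer on product-free sets. Eberhard also used the permanent inequality in this way.

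## 2. Preliminaries

Asymptotic statements concern sequences with $n\to\infty$. We argue by contradiction and pass to subsequences freely. The notation $x\gg y$ means $y=O(x)$. Two permutations are *neighbours* if they disagree everywhere. In Sections 2–5, $G$ is $\mathrm{Sym}(n)$ or $\mathrm{Alt}(n)$.

Let $\Delta^\pm$ be the sets of even and odd derangements in $\mathrm{Sym}(n)$. Let $\mathbb P^\pm$ and $\mathbb P$ be the uniform measures on $\Delta^\pm$ and $\Delta$. We have $|\Delta^\pm|\sim n!/(2e)$, these two sizes differ by $n-1$, and at most $n^{n/2}$ derangements are involutions. Hence
$$\ell(D)/L=\mathbb P(D)+O(n^{-3}),\tag{1}$$
and $\mathbb P=\frac12(\mathbb P^++\mathbb P^-)+O(n^{-3})$ for $\mathrm{Sym}(n)$.

A permutation $g$ *hits* $E\subseteq[n]^2$ if $(i,g(i))\in E$ for some $i$. Call $E$ *sparse* if $|E|=O(n)$ and each row and column contains $o(n)$ of its cells.

**Lemma 6.** (a) If $E$ is sparse and $(i,j)\notin E$, a uniform permutation of prescribed sign with $g(i)=j$ avoids $E$ with probability $e^{-|E|/n}+o(1)$.

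(b) If $E\subseteq E'$ are sparse and contain no diagonal cell, then
$$\mathbb P^\pm(\text{hit }E')-\mathbb P^\pm(\text{hit }E)=(1+o(1))\big(e^{-|E|/n}-e^{-|E'|/n}\big).$$

*Proof.* (a) Fix $r$. There are $|E|^r+o(n^r)$ ordered $r$-tuples of cells of $E$ in distinct rows and columns, avoiding row $i$ and column $j$. All cells of such a tuple are hit with probability $(1+o(1))n^{-r}$. So the number of cells hit has $r$th factorial moment $(|E|/n)^r+o(1)$. Apply the Bonferroni inequalities.

(b) Add cells one at a time. By (a), applied to the current set $F$ together with the diagonal, the next cell adds probability $(1+o(1))e^{-|F|/n}/n$. Sum these increments. ∎

In particular, $\mathbb P(D_{[k]})\sim1-e^{-k(k-1)/n}$ for $2\le k=O(\sqrt n)$, and $\mathbf d_G\sim2L/n$.

For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm. On a finite group with uniform probability measure, put $\hat f(\rho)=\mathbb E_g f(g)\rho(g)$ for each irreducible unitary representation $\rho$, of degree $d_\rho$. Then
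$$f(g)=\sum_\rho d_\rho\langle\hat f(\rho),\rho(g)\rangle,\qquad \|f\|_2^2=\sum_\rho d_\rho\|\hat f(\rho)\|^2.$$
If independent random elements $a,a'$ have densities $f,f'$, the density of $a^{-1}a'$ has transform $\hat f^*\hat f'$. Its component $r$ on representations of degree at least $d$ therefore satisfies Gowers's quasirandomness bound
$$\|r\|_2^2\le\|f\|_2^2\|f'\|_2^2/d.\tag{2}$$
If $\Omega$ is a conjugation-invariant set of density $\gg1$, then Schur's lemma and Parseval give
$$\mathbb E_{g\in\Omega}\rho(g)=\xi_\rho\,\mathrm{Id},\qquad|\xi_\rho|=O(1/d_\rho).\tag{3}$$

We use the following classical facts, for large $n$. The irreducible representations of $\mathrm{Sym}(n)$ are real. Apart from the trivial and standard representations and their sign twists, they have degree at least $n(n-3)/2$. The least nontrivial degree of $\mathrm{Alt}(n)$ is $n-1$.

## 3. The structure of sets with few derangement quotients

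Let $\Pi_g$ be the matrix with entries $(\Pi_g)_{yi}=1_{g(i)=y}$, and let $J$ be the all-ones matrix. For a set $A$ of permutations put
$$M=\mathbb E_{a\in A}\Pi_a,\qquad X=M-J/n.$$
In this section $k$ is real, $1\le k=O(\sqrt n)$, and $|A|\asymp k(n-1)!$. Call an entry of $M$ *heavy* if it is at least $1/(k\log^2n)$. Let $H$ be $M$ with all other entries replaced by zero.

**Lemma 7.** There are $O(k\log^4n)$ heavy entries, and
$$\|X\|^2=O(1/k),\qquad\|X-H\|^2=o(1/k),\qquad\sum_{y,i}H_{yi}\le1+o(1).$$

*Proof.* Put $\mu=|A|/n!\asymp k/n$. Parseval gives $(n-1)\|X\|^2\le1/\mu$. This bounds both $\|X\|$ and the number of heavy entries.

The permanent inequality of Carlen, Lieb and Loss [CLL] states that, for nonnegative functions $f_i$ on $[n]$,
$$\mathbb E_{g\in\mathrm{Sym}(n)}\prod_if_i(g(i))\le\prod_i\Big(\frac1n\sum_yf_i(y)^2\Big)^{1/2}.$$
Take $f_i(y)=\sqrt{nM_{yi}}$, restrict the left side to $A$, and apply Jensen's inequality. With $\phi(t)=t\log t-t+1$, this gives
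$$\frac1n\sum_{y,i}\phi(nM_{yi})=\sum_{y,i}M_{yi}\log(nM_{yi})\le2\log(1/\mu).$$
We have $\phi\ge0$, and $\phi(t)\ge(t-1)^2/(2T)$ on $[0,T]$ when $T\ge1$. Taking $T=n/(k\log^2n)$ shows that the non-heavy positions contribute $O(1/(k\log n))$ to $\|X-H\|^2$. The heavy positions contribute $O(kn^{-2}\log^4n)=o(1/k)$.

Finally, let $h(g)$ count the heavy positions $(y,i)$ with $g(i)=y$. Then
$$\sum H_{yi}=\mathbb E_Ah\le1+\mu^{-1}\,\mathbb E_{\mathrm{Sym}(n)}\binom h2=1+O\Big(\frac{k\log^8n}{n}\Big).\qquad∎$$

Put $s_y=\sum_iH_{yi}$. This is the proportion of $A$ that lies in heavy stars with target $y$.

**Proposition 8.** Let $A,A'\subseteq\mathrm{Sym}(n)$ each have constant sign and size $\asymp k(n-1)!$. Let $\Omega\in\{\Delta^+,\Delta^-\}$ have the sign of $A^{-1}A'$, and let $\beta$ be the proportion of $\Omega$ lying in $A^{-1}A'$. If $\beta=O(k^2/n)$ and $1-\beta\gg1$, then $s_y,s'_y\ge1-o(1)$ for some $y$. (Primes refer to $A'$.)

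*Proof.* Let $f,f'$ be the densities of uniform elements $a\in A$ and $a'\in A'$, and let $\nu$ be the density of $a^{-1}a'$. On $\Omega$, a representation and its sign twist contribute equally to $\nu$. Thus
$$\nu(g)=2+2(n-1)\langle X^TX',\Pi_g\rangle+r(g)\qquad(g\in\Omega),$$
where $r$ comes from representations of degree at least $n(n-3)/2$. Since $\|f\|_2^2,\|f'\|_2^2=O(n/k)$, equations (2) and (3) give
$$\|r\|_2=O(1/k),\qquad|\mathbb E_\Omega r|\le O(n^{-2})\sum_\rho d_\rho\|\hat f(\rho)\|\|\hat f'(\rho)\|=o(1).$$

Put
$$Z=X^TX'-H^TH'=(X-H)^TX'+H^T(X'-H').$$
By Lemma 7, both $\|Z\|$ and $|\operatorname{tr}Z|$ are $o(1/k)$. The entries of $X^TX'$ sum to zero, so those of $Z$ sum to $-\sigma$, where $\sigma=\sum_ys_ys_y'=O(1)$.

Let $z(g)=(n-1)\langle Z,\Pi_g\rangle$. On $\mathrm{Sym}(n)$ it has mean $-(1-1/n)\sigma$ and, by Schur orthogonality, variance at most $(n-1)\|Z\|^2$. Since $\mathbb E_\Omega\Pi_g=(J-\mathrm{Id})/(n-1)$, we also have $\mathbb E_\Omega z=-\sigma-\operatorname{tr}Z$. Hence $w=z+\sigma+r/2$ satisfies
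$$\|w\|_2=o(\sqrt n/k),\qquad\mathbb E_\Omega w=o(1).$$
By Cauchy–Schwarz, $|\mathbb E_\Omega[w1_{A^{-1}A'}]|=O(\|w\|_2\sqrt\beta)=o(1)$. Since $1-\beta\gg1$, the average of $w$ on $\Omega\setminus A^{-1}A'$ is $o(1)$.

The matrix $H^TH'$ has nonnegative entries, so $\nu/2\ge1-\sigma+w$ on $\Omega$. Averaging over $\Omega\setminus A^{-1}A'$, where $\nu=0$, gives $\sigma\ge1-o(1)$. Both $\sum s_y$ and $\sum s'_y$ are at most $1+o(1)$. So some $s_y$ is $1-o(1)$, the others sum to $o(1)$, and then $s'_y\ge1-o(1)$ too. ∎

Given $y$, a *block* with index $i$ is the set of permutations of one sign that map $i$ to $y$. Write $A^\pm$ for the even and odd parts of $A$.

**Lemma 9.** Let $A\subseteq G$ satisfy $|A|\asymp kN$ and $\mathbb P(D(A))=O(k^2/n)$. Assume that $\limsup\mathbb P(D(A))$ is less than $1$ for $\mathrm{Alt}(n)$, or less than $\frac12$ for $\mathrm{Sym}(n)$. Along a subsequence, there are a point $y$ and a union of blocks $C\subseteq G$ such that
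$$|A\setminus C|=o(kN),\qquad\mathbb P(D(C)\setminus D(A))=o(k^2/n).$$

*Proof.* If both $|A^\pm|\gg kN$, apply Proposition 8 to $A^+,A^-$. Otherwise discard the part of size $o(kN)$ and apply it to two copies of the other part. Let $C$ be the union of the blocks corresponding to heavy entries in row $y$. Then $|A\setminus C|=o(kN)$.

There are $O(k\log^4n)$ such blocks. Each is a right coset of the stabiliser of $y$ in $\mathrm{Alt}(n)$, and $A$ has density $\gg\log^{-2}n$ in each. For two such blocks $B,B'$, apply (2) in $\mathrm{Alt}(n-1)$. It shows that $(A\cap B)^{-1}(A\cap B')$ misses a proportion $O(n^{-1}\log^4n)$ of $B^{-1}B'$. Summing over pairs gives $\mathbb P(D(C)\setminus D(A))=O(k^2n^{-2}\log^{12}n)$. ∎

We call $C$ the *core*. From now on write $A_i=A\cap G_{i\to y}$ and $a_i=|A_i|/N$. Two elementary facts hold in any transitive group.

**(F1)** If $i\ne j$ and $a_i+a_j>1$, then $D_{\{i,j\}}\subseteq D(A)$, because $A_jg$ meets $A_i$ for every $g\in G_{i\to j}$. Consequently, if $|A|>(k-1)N$ and $D(A)$ contains no $D_I$ with $|I|=k$, then at least $k+1$ of the sets $A_i$ are nonempty.

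**(F2)** If $\pi\in A_t$, then $A^{-1}A$ contains $A_i^{-1}\pi\subseteq G_{t\to i}$ and its inverse. Each has $|A_i|$ elements.

## 4. Bounded $k$ and the proof of Theorem 3

Each $D_{\{i,j\}}$ has $(2/e+o(1))N$ elements. Call this amount one *unit*. Distinct stars overlap in $O(N/n)$ elements, so the contributions of boundedly many pairs $\{i,j\}$ add, up to $o(1)$ units.

**Proposition 10.** Fix $k\ge2$. If $|A|>(k-1)N$ and $D(A)$ contains no $D_I$ with $|I|=k$, then $D(A)$ has at least $\binom k2+1/e-o(1)$ units.

*Proof.* We may assume that $|A|=(k-1)N+1$ and that $D(A)$ has boundedly many units. Take a core $C$, and let $I$ be its set of indices. Every pair in $I$ contributes at least half a unit, so $|I|$ is bounded.

Call $i\in I$ *full* if $G_{i\to y}\subseteq C$, and *half* otherwise. Suppose there are $p$ full and $2v$ half indices, and put $s=p+v$. Then $|C|=sN$, $|I|=s+v$ and $0\le v\le s$. Since $2s$ is an integer, $s\ge k-1$.

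A pair of half indices contributes half a unit, and every other pair contributes one unit. Omitting $o(1)$ terms, the core therefore contributes
$$Q=\binom p2+2pv+\frac12\binom{2v}2=\frac{s(s-1)}2+v\Big(s-\frac v2\Big)$$
units to $D(A)$. For fixed $s$, this increases with $v\in[0,s]$.

*Case 1: $s=k-1$.* Here $v$ is an integer and $|C\setminus A|=o(N)$. By (F2), each nonempty $A_t$ with $t\notin I$ contributes $k-1$ further units.

- If $v=0$, (F1) gives two such $t$. The total is at least $\binom k2+k-1$.
- If $v=1$, then $Q=\binom k2-\frac12$ and (F1) gives one such $t$. The total is at least $\binom k2+\frac12$.
- If $v\ge2$, then $k\ge3$ and $Q\ge\binom k2+k-3$. Since $|A|>|C|$, there is $\pi\in A_t\setminus C$ for some $t$. Either $t\notin I$, or $t$ is a half index and $\pi$ supplies the missing half of $D_{\{t,j\}}$ for another half index $j$. The total is again at least $\binom k2+\frac12$.

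*Case 2: $s\ge k-\frac12$ and $|I|\ge k+1$.* If $s=k-\frac12$, then $v\ge\frac32$ and $Q\ge\binom k2+k-\frac32$. If $s=k$, then $v\ge1$ and $Q\ge\binom k2+k-\frac12$. If $s\ge k+\frac12$, then $Q\ge\binom k2+\frac k2-\frac18$. Each bound is at least $\binom k2+\frac12$.

*Case 3: $s\ge k-\frac12$ and $|I|=k$.* There is at most one half index, so $Q=\binom k2$. By (F1) there is $\pi\in A_t$ with $t\notin I$. By hypothesis there is $g\in D_I\setminus D(A)$, say with $g(i)=j$ for distinct $i,j\in I$.

The sets $A_jg$ and $A_i$ are disjoint. Also $a_i+a_j\ge1-o(1)$, since $\sum_{h\in I}a_h\ge k-1-o(1)$. So for all but $o(N)$ elements $a\in G_{j\to y}$, one of $a,ag$ belongs to $A$.

Both $a$ and $ag$ are neighbours of $\pi$ exactly when $a$ avoids the graphs of $\pi$ and $\pi g^{-1}$. These graphs are disjoint because $g$ is a derangement, and neither contains $(j,y)$. By Lemma 6(a), this happens for $(e^{-2}+o(1))N$ choices of $a$.

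Thus $\pi$ has at least $(e^{-2}-o(1))N$ neighbours in $A_i\cup A_j$. The corresponding quotients and their inverses give $1/e-o(1)$ further units, inside $D_{\{t,i\}}\cup D_{\{t,j\}}$. ∎

**Proof of Theorem 3.** By (1) and the case $k=2$, $\alpha(D)=N$ unless $D$ contains some $D_{\{i,j\}}$, in which case $\alpha(D)\ge2N$. The case $k=3$ gives $\alpha(D)\le2N$.

For sharpness, choose $\pi\in G_{3\to y}$ and $g\in\Delta$ with $g(1)=2$ and $g(2),g(3)\notin\{1,2,3\}$. For each $a\in G_{2\to y}$, select exactly one of $a,ag$, taking a non-neighbour of $\pi$ whenever possible. Let $A$ consist of the selected elements and $\pi$.

Then $|A|=N+1$. We have $g\notin D(A)$, since by the choice of $g$ it could only arise from a pair $a,ag$. By the count in Case 3, $D(A)$ is contained in $D_{\{1,2\}}$ together with $1/e+o(1)$ further units. So it has at most $1+1/e+o(1)$ units and contains no $D_{\{i,j\}}$. ∎

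## 5. Growing $k$ and the proofs of Theorems 1 and 2

Given $\lambda\ge0$, put $\psi(t)=(1-e^{-\lambda t})/\lambda$, with $\psi(t)=t$ if $\lambda=0$. The identity $\zeta^4-2\zeta^3+1=(\zeta-1)(\zeta^3-\zeta^2-\zeta-1)$, with $\zeta=e^\lambda$, shows that
$$\psi(4)/2\le\psi(1)\iff\lambda\ge\log\tau.\tag{4}$$
Let $\Psi=\psi(1)$ for $\mathrm{Alt}(n)$, and $\Psi=\min\{\psi(1),\psi(4)/2\}$ for $\mathrm{Sym}(n)$.

**Lemma 11.** Suppose that $u=|A|/N\to\infty$, $u^2/n\to\lambda<\infty$, and $\mathbb P(D(A))\le(\Psi+o(1))u^2/n$. After passing to a subsequence and left-translating $A$, one of the following holds for some $I,y$:

(i) $\Psi=\psi(1)$ and $|A\,\triangle\, S(I,y)|=o(|A|)$;

(ii) $G=\mathrm{Sym}(n)$, $\Psi=\psi(4)/2$ and $|A\,\triangle\, S(I,y)^+|=o(|A|)$.

*Proof.* Take a core $C$ from Lemma 9 with $k=u$. Let $I^\pm$ index its even and odd blocks. An even derangement lies in $D(C)$ exactly when it hits $(I^+\times I^+)\cup(I^-\times I^-)$. An odd one does so exactly when it hits $(I^+\times I^-)\cup(I^-\times I^+)$.

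For $\mathrm{Alt}(n)$ we have $|I^+|\ge(1-o(1))u$. By Lemma 6, a subset of $I^+$ of size $\lceil(1+\eta)u\rceil$, with $\eta>0$ fixed, would violate the bound on $\mathbb P(D(A))$. So $|I^+|\sim u$ and (i) holds.

For $\mathrm{Sym}(n)$, choose $I_0^\pm\subseteq I^\pm$ of size $\min\{|I^\pm|,\lceil3u\rceil\}$. Let $x,z,w$ be the limits of $|I_0^+|/u$, $|I_0^-|/u$ and $|I_0^+\cap I_0^-|/u$. Left translation preserves $D(A)$, so we may assume $x\ge z$. We have $x+z\ge2$, and Lemma 6 gives
$$\psi(x^2+z^2-w^2)+\psi(2xz-w^2)\le2\Psi.\tag{5}$$
The left side strictly decreases if $w$ is raised to $z$, and again if all the variables are scaled down to make $x+z=2$. At $(x,z,w)=(1+t,1-t,1-t)$, with $0\le t\le1$, it equals
$$F(t)=\psi(1+2t+t^2)+\psi(1+2t-3t^2).$$

This function is strictly concave. For $\lambda=0$ it is $2+4t-2t^2$. For $\lambda>0$ it is
$$\frac2\lambda\Big(1-e^{-\lambda-2\lambda t+\lambda t^2}\cosh(2\lambda t^2)\Big),$$
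and the subtracted term is strictly log-convex.

Since $\min\{F(0),F(1)\}=2\Psi$, inequality (5) leaves two possibilities. Either $(x,z,w)=(1,1,1)$ and $\Psi=\psi(1)$, or $(x,z,w)=(2,0,0)$ and $\Psi=\psi(4)/2$. In both cases $I_0^\pm=I^\pm$, and we obtain (i) or (ii) respectively. ∎

**Lemma 12.** Let $k\to\infty$ through integers, with $k^2/n\to\lambda<\infty$. Suppose that $(k-1)N<|A|\le(1+o(1))kN$ and $|A\,\triangle\,S(I,y)|=o(kN)$. If $D(A)$ contains no $D_{I'}$ with $|I'|=k$, then
$$\mathbb P(D(A))\ge\mathbb P(D_{[k]})+(e^{-\lambda}-o(1))k/n.$$

*Proof.* Let $B=\{i:a_i>\frac12\}$. By (F1), $D_B\subseteq D(A)$, so $|B|=k-h$ with $h\ge1$. Closeness to $S(I,y)$ gives $h=o(k)$ and $\sum_{i\in B}(1-a_i)=o(k)$.

Let $r$ be the number of nonempty $A_t$ with $t\notin B$. Since $|B|+r/2>k-1$, we have $r\ge2h-1$. By (F1), $r\ge h+1$. Averaging these bounds, we can choose a set $T$ of $\lceil3h/2\rceil$ such indices.

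By (F2), $D(A)$ contains all but $o(hkN)$ of the derangements that hit $(B\times T)\cup(T\times B)$. Lemma 6(b) now gives
$$\mathbb P(D(A))\ge\mathbb P(D_B)+(3e^{-\lambda}-o(1))\frac{hk}n,\qquad
\mathbb P(D_{[k]})=\mathbb P(D_B)+(2e^{-\lambda}+o(1))\frac{hk}n.$$
Subtracting proves the lemma. ∎

**Proof of Theorem 2.** If the theorem fails, then by (1) there is a sequence of sets $A$ of size $(k-1)N+1$ such that $D(A)$ contains no $D_I$ with $|I|=k$, and
$$\mathbb P(D(A))\le\mathbb P(D_{[k]})+o(k/n).$$
Proposition 10 excludes bounded $k$. So assume $k\to\infty$ and $k^2/n\to\lambda\le c$. By (4), Lemma 11 applies and its alternative (ii) is impossible. Alternative (i) contradicts Lemma 12. ∎

**Proof of Theorem 1.** Put $k=\kappa_G(m)+1$, so that $\ell(D_{[k]})>m$. By Lemma 6, $k=O(\sqrt n)$. Part (a) follows from Theorem 2.

For (b), put also $k'=\kappa_{\mathrm{Alt}(n)}(m)+1=O(\sqrt n)$. Suppose that
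$$|A|=\max\{k-1,\tfrac12(k'-1)\}N+1,\qquad\ell(D(A))\le m,\qquad m/L\to\theta<\tfrac12.$$
If $\theta=0$, then $k=o(\sqrt n)$, contradicting Theorem 2. So $\theta>0$, and both $1-e^{-k^2/n}$ and $\frac12(1-e^{-k'^2/n})$ tend to $\theta$. With $u=|A|/N$ and $\lambda=\lim u^2/n>0$, it follows that $\theta=\lambda\Psi$. Hence Lemma 11 applies.

In case (i), $u\sim k$, and Lemma 12 gives $\ell(D(A))\ge\ell(D_{[k]})>m$, a contradiction.

In case (ii), $|I|\sim2u\sim k'$. Let $T$ be the set of indices $t$ for which $A_t$ contains an odd permutation, and put $h=|T|$. Theorem 2 for $\mathrm{Alt}(n)$, applied to $A^+$, shows that $h\ge1$ and $\mathbb P^+(D(A))\ge2\theta-o(1)$. Therefore $\mathbb P^-(D(A))=o(1)$.

Choose $T'\subseteq T$ of size $\min\{h,k'\}$. By (F2), $D(A)$ contains all but $o(|T'|k'N)$ of the odd derangements that hit $(T'\times I)\cup(I\times T')$. This set has at least $2|T'||I|-|T'|^2-|T'|$ off-diagonal cells. So Lemma 6 first forces $h=o(k')$, and then gives
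$$\mathbb P^-(D(A))\ge(2-o(1))hk'/n.$$
On the other hand, $|A^+|>(k'-h-1)N/2$. Theorem 2 for $\mathrm{Alt}(n)$ and Lemma 6 give
$$\mathbb P^+(D(A))\ge\mathbb P^+(D_{[k'-h]})=\mathbb P^+(D_{[k']})-(2e^{-4\lambda}+o(1))hk'/n.$$
Add the two bounds and use $\lambda>0$ and (1). We get $\ell(D(A))>\ell(D_{[k']}\cap\mathrm{Alt}(n))>m$, a contradiction. ∎

## 6. Proof of Theorem 4

Here $G=\mathrm{PGL}(2,q)$ is sharply 3-transitive, $n=q+1$, $N=q(q-1)$ and $\mathbf d_G=N/2$. There are $q^2-1$ elements with exactly one fixed point. For $i\ne j$, the star $G_{i\to j}$ contains $q-1$ of these and $N/2$ derangements. A *unit* now means $N$ elements, so each $D_{\{i,j\}}$ again has $1+o(1)$ units.

The "if" direction is clear. If the other direction fails, there is a sequence of sets $A$ of size $N+1$ such that $D(A)$ has at most $1+o(1)$ units and contains no $D_{\{i,j\}}$.

**Step 1: some star contains $\gg N$ elements of $A$.**

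First suppose that $\gg N^2$ pairs in $A$ agree in at most one point. Their quotients lie in a set of size $O(N)$, so $a^{-1}b=a'^{-1}b'$ has $\gg N^3$ solutions in $A$. Tao's noncommutative Balog–Szemerédi–Gowers theorem [T] then gives a symmetric set $\Lambda$ and an element $x$ with $|\Lambda^6|=O(N)$ and $|A\cap\Lambda x|\gg N$.

Put $\Lambda'=\Lambda^2\cap\mathrm{PSL}(2,q)$. Two right translates of $\Lambda'$ cover $\Lambda$, so $|\Lambda'|\asymp|\Lambda'^3|\asymp q^2$. The product theorem (Helfgott; Dinai; Breuillard–Green–Tao; Pyber–Szabó [PS]) says that a generating set $W$ of $\mathrm{PSL}(2,q)$ satisfies $W^3=\mathrm{PSL}(2,q)$ or $|W^3|\ge|W|^{1+\delta}$, for an absolute $\delta>0$. So $\Lambda'$ generates a proper subgroup. By Dickson's classification, proper subgroups that fix no point have order $O(q^{3/2})$. Hence $\Lambda'$ fixes a point, and two stars cover $\Lambda x$.

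Otherwise, almost all pairs in $A$ agree in two points. Here we use a third moment, as Ellis–Filmus–Friedgut and Plaza do. Define $X$ as in Section 3, and put $F(g)=\langle X,\Pi_g\rangle\ge-1$. Then
$$\mathbb E_AF=\|X\|^2=\mathbb E_{a,b\in A}\operatorname{fix}(a^{-1}b)-1=1+o(1).$$
Since $G$ is 3-transitive and $X$ has zero row and column sums, expanding gives
$$\mathbb E_GF^2=\frac{\|X\|^2}{n-1},\qquad\mathbb E_GF^3=\frac{n}{(n-1)(n-2)}\sum X_{yi}^3.$$
By Cauchy–Schwarz on $A$, the first identity gives $\mathbb E_G[F^21_{G\setminus A}]=o(1/n)$. Using $F^3\ge3F-2$ on $A$ and $F^3\ge-F^2$ elsewhere, we get $\mathbb E_GF^3\ge(1-o(1))/n$. Hence $\max X_{yi}\ge1-o(1)$, which completes Step 1.

**Step 2: neighbourhoods in a star are almost independent.**

Let $S$ be a star and let $\pi,\pi'\notin S$ be distinct. Each has $N/2$ neighbours in $S$. Count the triples $(a,x,x')$ with $a\in S$, $a(x)=\pi(x)$ and $a(x')=\pi'(x')$. Sharp 3-transitivity gives
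$$\sum_{a\in S}\operatorname{fix}(a^{-1}\pi)\operatorname{fix}(a^{-1}\pi')=q^2+O(q).$$
Both factors are at most $2$, and they lie in $\{0,2\}$ for all but $O(q)$ elements $a$. So $\pi$ and $\pi'$ have $N/4+O(q)$ common non-neighbours in $S$, and equally many common neighbours.

The $\pm1$ indicators of these neighbourhoods are therefore unit vectors in $L^2(S)$ with pairwise inner products $O(1/q)$. Fix $V\subseteq S$. If $r$ of the vectors have inner product of modulus at least $q^{-1/4}$ with $1_V$, then Cauchy–Schwarz gives $r^2q^{-1/2}\le r+O(r^2/q)$. So all but $O(\sqrt q)$ elements outside $S$ have $|V|/2+O(q^{-1/4}N)$ neighbours in $V$. Call these elements *typical* for $V$.

We need the following consequence.

**(F3)** Let $V\subseteq G_{i\to y}$ and $V'\subseteq G_{j\to y}$. Suppose that $|V'g\,\triangle\,V|=o(N)$ for $\gg N$ elements $g\in G_{i\to j}$. Then *every* $\pi\notin G_{i\to y}$ has $|V|/2+o(N)$ neighbours in $V$.

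Indeed, we can choose such a $g$ with $\pi g^{-1}$ typical for $V'$, and right translation preserves the neighbour relation.

**Step 3: counting.**

Take $y$ from Step 1 and relabel the indices so that $a_1\ge a_2\ge\cdots$. Then $a_1\gg1$. Let $s$ be the number of indices with $|A_i|\ge q^{2/3}$. Then $a_1+\dots+a_s=1+o(1)$.

For $i<j\le s$, the set $A_j$ contains an element typical for $A_i$, so the pair $\{i,j\}$ contributes at least $a_i-o(1)$ units. Hence $s$ is bounded, and
$$1+o(1)\ge\sum_{i\le s}(s-i)a_i\ge\frac{s-1}2-o(1).\tag{6}$$
Thus $s\le3$. By (F1), at least three of the sets $A_i$ are nonempty.

*Suppose $s=1$.* By (F2), the pairs $\{1,2\}$ and $\{1,3\}$ each contribute a unit, a contradiction.

*Suppose $s=2$.* Choose $\pi\in A_3$. The set $R=(\Delta\cap G_{1\to2})\setminus D(A)$ is nonempty. For each $g\in R$, the sets $A_2g$ and $A_1$ are disjoint and cover all but $o(N)$ elements of $G_{1\to y}$.

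If $|R|=o(N)$, the pair $\{1,2\}$ contributes a full unit. Fix $g\in R$. By Step 2, $\pi$ and $\pi g^{-1}$ have $(\frac14+o(1))N$ common neighbours $a\in G_{2\to y}$. For almost all of them, one of $a,ag$ lies in $A$ and is a neighbour of $\pi$. This adds half a unit.

If $|R|\gg N$, apply (F3) to $A_1$ and $G_{2\to y}\setminus A_2$, and then with the indices exchanged. We find that $\pi$ has $(\frac12+o(1))N$ neighbours in $A_1\cup A_2$. This adds a unit to the contribution of $\{1,2\}$, which is at least $a_1-o(1)\ge\frac12-o(1)$.

Both possibilities give at least $\frac32-o(1)$ units, a contradiction.

*Suppose $s=3$.* By (6), $a_1,a_2,a_3\to\frac13$, and each of the three pairs contributes $\frac13+o(1)$ units. So $Y=D(A)\cap G_{1\to2}$ has size $(\frac16+o(1))N$. Counting neighbouring pairs by Step 2,
$$\sum_{g\in Y}|A_2g\cap A_1|=(\tfrac1{18}+o(1))N^2.$$
Hence $|A_2g\,\triangle\,A_1|=o(N)$, uniformly for $g$ in a subset $Y'\subseteq Y$ with $|Y\setminus Y'|=o(N)$. The same holds for the other two pairs.

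By (F3), a nonempty $A_4$ would add a third of a unit. So $A=A_1\cup A_2\cup A_3$, and $|A_1|>N/3$. By (F3) for the pair $\{2,3\}$, every $\pi\in A_1$ has $(\frac16+o(1))N$ neighbours in $A_2$.

Let $K\le G_{2\to2}$ be generated by $Y'Y'^{-1}$. This symmetric set has at least $N/7$ elements. So $K$ has index at most $7$, and its Cayley graph with these generators has bounded diameter. Therefore $|A_2h\,\triangle\,A_2|=o(N)$ for all $h\in K$. Averaging over $h$ shows that $A_2$ differs in $o(N)$ elements from a union $U$ of left cosets of $K$. The fraction $|U|/N$ has denominator at most $7$ and tends to $\frac13$, so $|U|=N/3$.

Fix $g_0\in Y'$. Every $\pi\in A_1$ has a neighbour $a\in A_2\cap U$ with $a^{-1}\pi\in Y'\subseteq Kg_0$. So $A_1\subseteq Ug_0$, contradicting $|A_1|>N/3$. ∎

## 7. Proof of Theorem 5

**Few generators.** Each $D_{\{i,j\}}$ has probability $p=2/n+O(n^{-2})$, and two distinct such sets intersect in probability $O(n^{-2})$. The number of these sets containing no $g_s$ has mean $\binom n2(1-p)^m\to\infty$. Since $m=o(n^2)$, its second moment is asymptotic to the square of its mean. So with probability $1-o(1)$ some 2-star is independent.

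**A spectral estimate.** Let $m\ge20000\,n^2\log n$ and $\eta=1/20$. Define
$$Tf(x)=\frac1{2m}\sum_s\big(f(xg_s)+f(xg_s^{-1})\big),\qquad T_0=\mathbb ET.$$
We claim that, with probability $1-o(1)$,
$$\|T-T_0\|_{\rm op}\le\eta/n.\tag{7}$$
The usual Alon–Roichman argument would need $m\gg n^3\log n$. We save a factor of $n$ by a Gaussian comparison based on Stahl's theorem, an idea I recall from work of Tropp.

It suffices to treat the irreducible representations $\rho$ of $\mathrm{Sym}(n)$. Chebyshev's inequality handles degree one, so let $d=d_\rho\ge n-1$. Let $Y_s$ be $\frac12(\rho(g_s)+\rho(g_s)^T)$ minus its mean, so that $\|Y_s\|_{\rm op}\le2$. Let $Z=\sqrt{6/d}\,(\Xi+\Xi^T)/2$, where $\Xi$ has independent standard Gaussian entries. Since $|\Delta|\ge n!/6$, Schur orthogonality gives, for every symmetric $W$,
$$\mathbb E\langle W,Y_s\rangle^2\le6\|W\|^2/d=\mathbb E\langle W,Z\rangle^2.\tag{8}$$

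Stahl's theorem [S] states that, for symmetric matrices $B,Y$, we have $\operatorname{tr}e^{B+tY}=\int e^{tx}\,d\omega(x)$ for a positive measure $\omega$ supported on $[-\|Y\|_{\rm op},\|Y\|_{\rm op}]$. The second derivative at $t=0$ is a nonnegative quadratic form $Q_B(Y)$. Use $e^x\le1+x+x^2$ for $|x|\le1$, then (8), and then $\cosh x\ge1+x^2/2$ with the symmetry of $Z$. For $|t|\le\frac12$ this gives
$$\mathbb E\operatorname{tr}e^{B+tY_s}\le\operatorname{tr}e^B+t^2\,\mathbb EQ_B(Y_s)\le\operatorname{tr}e^B+t^2\,\mathbb EQ_B(Z)\le\mathbb E\operatorname{tr}e^{B+\sqrt2tZ}.$$
Replace the summands $Y_s$ one at a time. The bound $\mathbb E\|\Xi\|_{\rm op}\le2\sqrt d$ and Gaussian concentration give
$$\mathbb E\operatorname{tr}e^{t\sum Y_s}\le\mathbb E\operatorname{tr}e^{t\sqrt{2m}Z}\le d\exp\big(7|t|\sqrt m+6t^2m/d\big).$$
Take $t=\pm\eta/20$. By Markov's inequality, for large $n$, the probability that $\|\sum Y_s\|_{\rm op}>\eta m/n$ is at most $2d\exp(-\eta^2m/(40n))$. Since $\sum_\rho d_\rho\le n!$, a union bound proves (7).

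By Chernoff's bound, we may also assume that for all $i\ne j$ at least $m/(2n)$ of the $g_s$ map $i$ to $j$.

**Independent sets of size $N$ are stars.** Let $A$ be such a set and put $f=n1_A$, so that $\|f\|_2^2=n$ on $G$. The operator $T_0$ has eigenvalue $1$ on constants and $-1/(n-1)$ on the standard component. Its other eigenvalues are $O(n^{-2})$. This follows from (3) and, for the two sign twists in $\mathrm{Sym}(n)$, from $|\Delta^+|-|\Delta^-|=\pm(n-1)$. Hence
$$0=\langle f,Tf\rangle\ge1-\|X\|^2-\eta-o(1).$$
Lemma 7 with $k=1$ gives $\|X\|^2\le\max M_{yi}+o(1)$. So some star $S$ contains at least $(1-2\eta)N$ elements of $A$.

Put $V=A\setminus S$ and $W=S\setminus A$, so that $|V|=|W|\le2\eta N$. We now use the counting inner product. The Chernoff estimate, the independence of $A$, (7), and $|\Delta|\ge|G|/3$ give
$$\frac{|V|}{2n}\le\langle1_V,T1_S\rangle=\langle1_V,T1_W\rangle\le\frac{|V||W|}{|\Delta|}+\frac{\eta|V|}n\le\frac{7\eta|V|}n.$$
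Since $7\eta<\frac12$, $V$ is empty and $A=S$.

Finally, an independent set of size $N+1$ would contain two distinct stars sharing $N-1$ elements, which is impossible. ∎

## 8. What remains open

The proofs give no explicit values for "sufficiently large" $n$ and $q$. Some restriction on $n$ is necessary, since $\mathrm{Sym}(5)$ is not robust. Theorem 1 omits the windows $m=(\frac12+o(1))L$ for $\mathrm{Sym}(n)$ and $m=(1-o(1))L$ for $\mathrm{Alt}(n)$. Theorem 5 locates the random threshold only to within a factor $O(n)$. I expect its true order to be $n\log n$, but have not proved this.
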